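\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UH}{\widehat{\mathcal{U}^H}}
\newcommand{\Hs}{\mathfrak{H}^*}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fsl}{\mathfrak{sl}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Def}[theo]{Definition}
\newtheorem{The}[theo]{Theorem}
\newtheorem{Lem}[theo]{Lemma}
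\newtheorem{Pro}[theo]{Proposition}
\newtheorem{HQ}[theo]{Corollary}
\newtheorem{rmq}[theo]{Remark}

\begin{document}
\title[Factorization of Hennings type invariants]{A factorization of the Hennings type invariants of $3$-manifolds from topological Hopf superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the invariant $\J(M,\omega)$, defined by Ha for $\fsl(2|1)$, to the unrolled quantum supergroups of finite dimensional Nichols algebras of diagonal type. We prove that it is an explicit power of $|H_1(M)|$ times an invariant of Reshetikhin--Turaev type. For a simple Lie algebra the exponent is the number of positive roots, which confirms a prediction of Chen, Kuppum and Srinivasan. For $\fsl(2|1)$ the invariant equals $|H_1(M)|^2$ if $M$ is a rational homology sphere and $2\omega=0$, and it is zero otherwise.
\end{abstract}

\maketitle

\section{Introduction}
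An unrolled quantum group is obtained by adjoining logarithms of the Cartan generators to a quantum group at a root of unity $\xi$ of order $\ell$. In \cite{Ha}, Ha completed the unrolled superalgebra $\U_\xi^H\fsl(2|1)$, for odd $\ell$, into a topological ribbon Hopf superalgebra. From it he obtained an invariant $\J(M,\omega)$ of closed connected oriented $3$-manifolds with a cohomology class. Geer, Ha and Patureau-Mirand \cite{GHP} extended the construction to algebras satisfying a list of axioms. They verified the axioms for simple Lie algebras, and they proposed that the construction should apply to Nichols algebras of diagonal type. For $\omega=0$ one recovers the Hennings invariant \cite{Hen} of the small quantum group.

Less is known about the values of these invariants. Put $h(M)=|H_1(M;\Z)|$ if this group is finite and $h(M)=0$ otherwise. For $\fsl(2)$ and odd $\ell$, Chen, Kuppum and Srinivasan \cite{CKS} proved Kerler's conjecture that the Hennings invariant is $h(M)$ times the Witten--Reshetikhin--Turaev (WRT) invariant. The case $h(M)=0$ is due to Ohtsuki \cite{Oh}, and even roots are treated in \cite{CYZ}. A remark in the introduction of \cite{CKS} predicts the same formula in higher rank, with some power of $h(M)$. Cheong, Doser, Gray and Sawin \cite{CDGS} proved it for integral homology spheres, where $h(M)=1$. As they explain, the rank one argument needs a description of the center of the small quantum group, and it uses that the nilpotent central elements have square zero.

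We work with an arbitrary finite dimensional Nichols algebra of diagonal type at roots of unity. We show that the only obstruction to defining $\J(M,\omega)$ is the vanishing of a Gauss sum, which never happens for odd $\ell$. The main result (Theorem \ref{main}) is that $\J(M,\omega)=0$ when $h(M)=0$, and that otherwise
\[
\J(M,\omega)=h(M)^D\,\tau(M,\omega).
\]
Here $D\geq1$ is read off from the root system, and $\tau$ is obtained by coloring a surgery link with finite linear combinations of simple modules. Moreover $\tau(M,0)$ is the Reshetikhin--Turaev invariant of a ribbon fusion category (Theorem \ref{fusion}). Let $\tau^{P\mathfrak g}$ be the WRT invariant defined with the root lattice of $\mathfrak g$. Theorems \ref{lie} and \ref{super} give
\begin{align*}
\J_{\mathfrak g}(M,0)&=h(M)^{|\Phi_+|}\,\tau^{P\mathfrak g}(M)&&\text{for $\mathfrak g$ a simple Lie algebra},\\
\J_{\fsl(m|n)}(M,0)&=h(M)^{\binom m2+\binom{n+1}2}\,\tau^{P\fsl(m-n)}(M)&&\text{for $m>n$ and $\ell$ odd},
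\end{align*}
provided $\ell$ is large enough for the Weyl alcove on the right to be non-empty. Finally, Theorem \ref{sl21} computes the invariant of \cite{Ha} for every pair $(M,\omega)$.

The proof uses no description of the center. When the framings of a link vary in suitable arithmetic progressions, its invariant is a polynomial of degree at most $D$ in each framing. For $\fsl(2)$ this linear dependence already appears in \cite{CKS}. We deform the cohomology class along a column of the adjugate of the linking matrix, and find that this polynomial is divisible by the $D$-th power of the determinant. The quotient is then a constant.

Section 2 constructs the topological ribbon superalgebra and its integral. Section 3 proves the factorization for links. Section 4 passes to $3$-manifolds and identifies $\tau$. The Gauss sums are computed in the appendix.

\section{Topological ribbon Hopf superalgebra $\UH$}
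In this section we establish, for Nichols algebras of diagonal type, the properties which the construction of \cite{Ha,GHP} requires.

\subsection{Hopf superalgebra $\UH$}
Fix $\ell\geq2$ and write $\xi^x=\exp(2\pi ix/\ell)$. Let $\Lambda$ be a lattice with a non-degenerate symmetric $\Z$-valued form $(\ ,\ )$. Let $\Hs=\Lambda\otimes\C$ and let $\Lambda^\vee\subset\Hs$ be the dual lattice. Fix linearly independent $\alpha_1,\dots,\alpha_r\in\Lambda$, with $r\geq1$, and an additive parity $p:\bigoplus\Z\alpha_i\to\Z/2\Z$. We assume that the Nichols algebra with braiding matrix
\[
q_{ij}=(-1)^{p(\alpha_i)p(\alpha_j)}\xi^{(\alpha_i,\alpha_j)}
\]
is finite dimensional. Let $\mathscr C^\omega(\Hs)$ be the algebra of entire functions on $\Hs$, and put $K_x=\xi^{(x,\,\cdot\,)}$.

\begin{Def}
The superalgebra $\UH$ is generated by the even subalgebra $\mathscr C^\omega(\Hs)$ and by elements $e_i,f_i$ of parity $p(\alpha_i)$. The relations are those of the Nichols algebra among the $e_i$ and among the $f_i$, together with
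\begin{gather*}
\varphi\,e_i=e_i\,\varphi(\cdot+\alpha_i),\qquad \varphi f_i=f_i\,\varphi(\cdot-\alpha_i),\\
[e_i,f_j]=\delta_{ij}(K_{\alpha_i}-K_{-\alpha_i}).
\end{gather*}
The coproduct is given by $\Delta(\varphi)(\lambda,\nu)=\varphi(\lambda+\nu)$ and
\[
\Delta(e_i)=e_i\otimes1+K_{-\alpha_i}\otimes e_i,\qquad \Delta(f_i)=f_i\otimes K_{\alpha_i}+1\otimes f_i.
\]
\end{Def}

Let $\U^+$ and $\U^-$ be generated by the $e_i$ and by the $f_i$. We use the following standard facts on Nichols algebras and their doubles \cite{AA,AS,AY,Hec}.

\smallskip
(a) Multiplication identifies $\UH$ with $\U^-\otimes\mathscr C^\omega(\Hs)\otimes\U^+$. It is a topological Hopf superalgebra, continuity being checked as in \cite[Section 2]{Ha}. It has the $R$-matrix $\mathcal R=\check{\mathcal R}\mathcal K$, where $\mathcal K(\lambda,\nu)=\xi^{(\lambda,\nu)}$ and $\check{\mathcal R}\in\bigoplus_\beta\U^+_\beta\otimes\U^-_{-\beta}$ is the canonical element of the non-degenerate pairing of $\U^+$ with $\U^-$.

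(b) There is a finite set $\Phi_+$ of positive roots, containing the $\alpha_i$, such that
\begin{equation}\label{chi}
\chi(x):=\sum_\beta\sdim(\U^+_\beta)\,\xi^{-(\beta,x)}
=\prod_{\beta\in\Phi_+}\ \sum_{j=0}^{N_\beta-1}\big((-1)^{p(\beta)}\xi^{-(\beta,x)}\big)^j .
\end{equation}
Here $N_\beta\geq2$ is the order of $(-1)^{p(\beta)}\xi^{(\beta,\beta)}$.

(c) The top weight of $\U^+$ is $\kappa=\sum_{\beta\in\Phi_+}(N_\beta-1)\beta$. The spaces $\U^+_\kappa$ and $\U^-_{-\kappa}$ are lines, with generators $e_\kappa$ and $f_\kappa$. Every non-zero left ideal of $\U^-$ contains $f_\kappa$.

\smallskip
We put $g=K_{-\kappa}$ and $\hl=2\lambda-\kappa$. Equation \eqref{chi} gives
\begin{equation}\label{dual}
\chi(-x)=(-1)^{p(\kappa)}\xi^{(\kappa,x)}\chi(x),\qquad \frac1{\chi(x)}=\sum_{\gamma\in\sum\mathbb N\alpha_i}c_\gamma\,\xi^{-(\gamma,x)}.
\end{equation}
The second formula defines the integers $c_\gamma$. The series converges when $|\xi^{-(\alpha_i,x)}|<1$ for all $i$.

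Let $\U$ be the Hopf subsuperalgebra generated by the $e_i$, the $f_i$ and the $K_x$ with $x\in\Lambda^\vee$. Let $G=\Hs/\Lambda$. We regard $a\in G$ as a subset of $\Hs$, and $[a]$ denotes a set of representatives of $a$ modulo $\ell\Lambda$. Restricting the Cartan functions to $a$ defines a finite dimensional quotient
\[
\U_a=\U^-\otimes\{\ell\Lambda\text{-periodic functions on }a\}\otimes\U^+
\]
of $\U$. These quotients form a Hopf $G$-coalgebra of finite type.

A \emph{module} is a finite dimensional $\UH$-supermodule which is a direct sum of weight spaces, and morphisms are even. A module has degree $a$ if its weights lie in $a$, and it is then a $\U_a$-module. A \emph{virtual module} is a finite formal $\C$-linear combination of modules. The Verma module $V_\lambda=\U^-v_\lambda$ has an even highest weight vector $v_\lambda$ of weight $\lambda$. Its vectors of weight $\lambda-\beta$ are said to have \emph{depth} $\beta$.

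\begin{Lem}\label{verma}
\begin{enumerate}
\item Up to the parity shift $p(\kappa)$, one has $V_\lambda^*\simeq V_{\kappa-\lambda}$.
\item For $a$ in a dense open subset of $G$, one has $\U_a\simeq\prod_{\lambda\in[a]}\End_\C(V_\lambda)$.
\item If $c_\gamma\neq0$, every even central $z\in\UH$ acts on $V_{-\gamma}$ and on $V_{\kappa+\gamma}$ by the scalar $\varepsilon(z)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The element $S(f_\kappa)$ is a non-zero multiple of $f_\kappa K_{-\kappa}$. So $f_\kappa$ does not kill the highest weight vector of $V_\lambda^*$. By (c) the resulting map $V_{\kappa-\lambda}\to V_\lambda^*$ is injective, hence bijective.

(2) The commutation formula of the double gives
\[
e_\kappa f_\kappa v_\lambda=\sum_\beta b_\beta\,\xi^{(\kappa-2\beta,\lambda)}v_\lambda,
\]
where $b_0$ is a non-zero multiple of the pairing of $e_\kappa$ with $f_\kappa$. So for generic $a$ this vector is non-zero for all $\lambda\in[a]$. By (c) the $V_\lambda$ with $\lambda\in[a]$ are then simple $\U_a$-modules. They are distinguished by their highest weights, and we conclude by counting dimensions.

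(3) The supercharacters of Verma modules are expressed in those of simple modules by a unitriangular matrix. This matrix, and hence its inverse, only relates weights at which $z$ has the same eigenvalue. By \eqref{dual}, the $c_\gamma$ form the row of the inverse belonging to the trivial module. This proves the claim for $V_{-\gamma}$. For $V_{\kappa+\gamma}$, apply it to $S(z)$ and use (1).
\end{proof}

\subsection{Bosonization and the integral}
Define an even linear form $\mu_a$ on $\U_a$ by
\begin{equation}\label{mu}
\mu_a(f_\kappa\,\varphi\,e_\kappa)=\sum_{\nu\in[a]}\varphi(\nu),
\end{equation}
and by $\mu_a(f\varphi e)=0$ when the homogeneous elements $f\in\U^-$ and $e\in\U^+$ are not both of top degree.

Results on ordinary Hopf algebras will be applied to the bosonization, in which a grouplike element $\sigma$ implements the parity \cite[Section 2.3]{Ha}. There $g$ is replaced by $\sigma g$, and $\mu_a$ by the form $x+\sigma y\mapsto\mu_a(y)$. This changes neither the category of modules nor the resulting invariants.

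\begin{Pro}\label{integral}
For $u\in\U_{a+b}$ one has
\begin{equation}\label{int}
\sum\mu_a(u_{(1)})\,g\,u_{(2)}=\mu_{a+b}(u)1,\qquad
\sum g^{-1}u_{(1)}\,\mu_b(u_{(2)})=\mu_{a+b}(u)1.
\end{equation}
The algebra $\U_0$ is unimodular, and $s_i:=\xi^{(\kappa+\alpha_i,\alpha_i)}$ equals $\pm1$ for all $i$.
\end{Pro}
\begin{proof}
For $u=f\varphi e$, all terms in \eqref{int} vanish unless $f$ and $e$ are of top degree. For $u=f_\kappa\varphi e_\kappa$, the only terms of $\Delta(u)$ which contribute are
\[
f_\kappa\varphi_{(1)}e_\kappa\otimes K_\kappa\varphi_{(2)}\qquad\text{and}\qquad\varphi_{(1)}K_{-\kappa}\otimes f_\kappa\varphi_{(2)}e_\kappa
\]
respectively. This gives \eqref{int}.

The module $V_0^*$ has a trivial submodule, so $f_\kappa v_\kappa\in V_\kappa$ is invariant by Lemma \ref{verma}(1). Let $1_\nu\in\U_0$ be the characteristic function of $\nu+\ell\Lambda$. Then $1_\kappa e_\kappa$ is a highest weight vector of weight $\kappa$ for left multiplication, so $f_\kappa1_\kappa e_\kappa$ is a left integral in $\U_0$. It is even and of weight zero, so the modular character is trivial on the $K_x$ and on $\sigma$. This character also kills the nilpotent elements $e_i$ and $f_i$. Hence $\U_0$ is unimodular.

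By \eqref{int}, $\mu_0(g^{-1}\,\cdot\,)$ is a right integral on $\U_0$, and the distinguished grouplike element is $g^2$. Radford's formula \cite{Ra} therefore reads $S^4(u)=g^2ug^{-2}$. Since $S^2(e_i)=\xi^{(\alpha_i,\alpha_i)}e_i$, this gives $s_i^2=1$.
\end{proof}

From now on we assume that
\begin{equation}\label{P}
s_1=\dots=s_r=1,\quad\text{that is,}\quad S^2(u)=gug^{-1}\ \text{ for all }u.
\end{equation}
This is automatic for odd $\ell$. For even $\ell$ it is a normalization of the parity, by the next remark.

\begin{rmq}\normalfont
Let $\ell$ be even. Any symmetric braiding matrix of $\ell$-th roots of unity can be realized on $\Lambda=\bigoplus\Z\alpha_i$ with $p=0$. Non-degeneracy is achieved by adding multiples of $\ell$ to the diagonal of the form. The Borel subalgebra of $\U_0$ has left integral $I=1_0e_\kappa$, modular character $\psi(K_x)=\xi^{-(x,\kappa)}$ and distinguished grouplike element $g$. Radford's identity $S^2(I)=\psi(g)^{-1}I$ says that $\prod s_i^{n_i}=1$, where $\kappa=\sum n_i\alpha_i$. Now define $p$ by $(-1)^{p(\alpha_i)}=s_i$, so that $p(\kappa)=0$, and add $\frac\ell2p(\alpha_i)p(\alpha_j)$ to $(\alpha_i,\alpha_j)$. The braiding matrix is unchanged and \eqref{P} holds. Since a braiding matrix of roots of unity is twist equivalent to a symmetric one, every finite dimensional Nichols algebra of diagonal type at roots of unity is covered up to twist equivalence.
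\end{rmq}

\subsection{Topological ribbon superalgebra $\UH$}
Let $\theta$ be the central element which acts as the right partial trace of the braiding, for the pivot $g$. Moving the Cartan factor to the left gives $\theta=\xi^{Q}w$, where $Q(\nu)=(\nu,\nu)$ and $w$ is an invertible element of $\U$ of weight zero. For a virtual module $Y$ put $\qdim Y=\str_Y(g)$ and
\[
z_Y=(\Id\otimes\str_Y)\big((1\otimes g)\mathcal R_{21}\mathcal R\big).
\]
This is the central element given by a meridian colored by $Y$. Evaluating on $v_\lambda$ shows that
\begin{equation}\label{scalars}
\theta|_{V_\lambda}=\theta_\lambda:=\xi^{(\lambda,\lambda-\kappa)},\qquad z_Y|_{V_\lambda}=\str_Y(K_{\hl}).
\end{equation}
In particular
\begin{equation}\label{w}
w\ \text{ acts in depth $\beta$ of $V_\lambda$ by }\ \xi^{(\lambda,2\beta-\kappa)-(\beta,\beta)}.
\end{equation}

\begin{The}\label{ribbon}
The superalgebra $\UH$ is a topological ribbon Hopf superalgebra. The forms $\mu_a$ are supertraces and $\mu_{-a}\circ S=\mu_a$. After rescaling $f_\kappa$,
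\begin{equation}\label{plancherel}
\mu_a=\sum_{\lambda\in[a]}d(\lambda)\str_{V_\lambda},\qquad d(\lambda)=\frac{\xi^{-(\lambda,\kappa)}}{\chi(\hl)},
\end{equation}
for every $a\in G$ on which no denominator vanishes.
\end{The}
\begin{proof}
For the first assertion we need $S(\theta)=\theta$, that is, $S(w)=w$. Since $\theta_{\kappa-\lambda}=\theta_\lambda$, Lemma \ref{verma}(1) shows that $S(w)-w$ kills all Verma modules. By Lemma \ref{verma}(2) it vanishes in $\U_a$ for generic $a$, hence in $\U$.

For a unimodular pivotal Hopf $G$-coalgebra of finite type, a family satisfying \eqref{int} is a family of traces \cite[Theorem 4.2]{Vi}. It also defines a left and right modified trace on projective modules, in which the modified dimension of the module generated by an idempotent is the value of the form on that idempotent \cite{Ha2}. So for generic $a$ we have $\mu_a=\sum d(\lambda)\str_{V_\lambda}$, where the $d(\lambda)$ are modified dimensions. We compute them as in \cite{GPT}, by cutting a Hopf link along either component:
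\[
d(\lambda)\,\xi^{(\nu,\hl)}\chi(\hl)=d(\nu)\,\xi^{(\lambda,\widehat\nu)}\chi(\widehat\nu).
\]
Thus $d(\lambda)\xi^{(\lambda,\kappa)}\chi(\hl)$ is a constant, which is non-zero because $\mu_a\neq0$. This proves \eqref{plancherel} for generic $a$, and the other cases follow by continuity. Finally \eqref{dual} gives $d(\kappa-\lambda)=(-1)^{p(\kappa)}d(\lambda)$. With Lemma \ref{verma}(1) this yields $\mu_{-a}\circ S=\mu_a$ for generic $a$, hence for all $a$.
\end{proof}

\section{Universal invariant of link diagrams}
In this section we recall how the integral is applied to the universal invariant, and we compute the result.

\subsection{Discrete Fourier transform}
Let $L\subset S^3$ be a framed oriented link with $n$ components and linking matrix $A$. We allow $L$ to be accompanied by a closed ribbon graph colored by modules of degree $0$, which we omit from the notation. Present $L$ as the closure of a string link $T$. The universal invariant $\J_T$ lies in the completed $n$-th tensor power of $\UH$, and it acts on tensor products of modules as the Reshetikhin--Turaev operator of $T$. Collecting the factors $\mathcal K^{\pm1}$ as in \cite[Section 3.3]{Ha} gives
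\begin{equation}\label{JT}
\J_T=\xi^{Q_A}u_T,\qquad u_T\in\U^{\otimes n},\qquad Q_A(\nu)=\sum_{i,j}A_{ij}(\nu_i,\nu_j).
\end{equation}
Crossings with the graph only contribute Cartan factors $K_x$ with $x\in\Lambda$.

Let $a=(a_1,\dots,a_n)\in G^n$. Consider the elements whose Cartan coefficients are $(\ell\Lambda)^n$-periodic on $a_1\times\dots\times a_n$. Restricting these coefficients defines an algebra map $\F_a$ onto $\U_{a_1}\otimes\dots\otimes\U_{a_n}$, compatible with $\Delta$ and $S$. This is the discrete Fourier transform of \cite{Ha}. If $Aa=0$, then $\xi^{Q_A}$ is periodic and we set
\[
\br L_\mu=\mu_a\big(g^{\otimes n}\F_a(\J_T)\big),\qquad\text{where }\mu_a=\mu_{a_1}\otimes\dots\otimes\mu_{a_n}.
\]
Solutions of $Aa=0$ correspond to classes $\omega\in H^1(M;G)$ on the manifold $M$ obtained by surgery, $a_i$ being the value of $\omega$ on the $i$-th meridian.

\begin{Pro}[{\cite[Section 4.3]{Ha}, \cite[Section 5]{GHP}}]\label{slide}
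The number $\br L_\mu$ is invariant under isotopy, under reversal of a component of $L$, and under sliding a component of $L$ or an edge of the graph over a component of $L$. In these moves $a$ is changed so as to represent the same class $\omega$.
\end{Pro}

The proofs given there use only \eqref{JT}, \eqref{int} and the first two assertions of Theorem \ref{ribbon}. Indeed, doubling a component applies $\Delta$, and \eqref{int} erases the parallel copy. Reversing a component applies $S$.

\subsection{Dependence on the framing}
Fix $\epsilon\in\Hs$ with $(\epsilon,\beta)\neq0$ for all $\beta\in\Phi_+$. The \emph{atypicality} $\at(\lambda)$ is the number of factors of \eqref{chi} which vanish at $\hl$. It is also the order of $s\mapsto\chi(\hl+s\epsilon)$ at $s=0$. Put
\[
D=\max\{\at(\lambda):\lambda\in\Lambda\otimes\Q\},
\]
and call a rational weight \emph{maximal} if its atypicality is $D$. For rational $\lambda$, the limit $d_D(\lambda)=\lim_{s\to0}s^Dd(\lambda+s\epsilon)$ exists, and it is non-zero exactly when $\lambda$ is maximal. Let $\mathsf n$ be the operator on Verma modules which acts in depth $\beta$ by $(\epsilon,2\beta-\kappa)$. Then
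\begin{equation}\label{char}
\str_{V_\lambda}(K_x\,\xi^{y\mathsf n})=\xi^{(x,\lambda)-y(\epsilon,\kappa)}\,\chi(x-2y\epsilon)\qquad(y\in\C).
\end{equation}

Given finitely many torsion elements of $G$, let $\Lambda'$ be the lattice generated by these cosets and $\Lambda$. We call a positive integer $k$ \emph{admissible} if $k\Lambda'\subset\Lambda$ and $k(\Lambda',\Lambda')\subset\ell\Z$. For a coset $a\subset\Lambda'$ we then have $\F_a(\theta^k)=w^k$, so $w^k$ is central in $\U_a$. It is also unipotent, because it acts trivially on the Verma modules of degree $a$ and every simple $\U_a$-module is a quotient of one of them.

\begin{Pro}\label{color}
Let $a\in G$ be a torsion element and $k$ be admissible. There is a virtual module $\Omega_a$ of degree $a$ with the following property. For all $u\in\U_a$, the function $t\mapsto\mu_a(uw^t)$ on $k\Z$ is a polynomial of degree at most $D$, and the coefficient of $t^D$ is $\str_{\Omega_a}(u)$. One can take for $\Omega_a$ a combination of composition factors of the $V_\lambda$ with $\lambda\in a$ maximal.
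\end{Pro}
\begin{proof}
Lift $u$ to $\U$. By \eqref{w}, for $\lambda\in a$ and $t\in k\Z$ the element $w^t$ acts on $V_{\lambda+s\epsilon}$ by $\xi^{ts\mathsf n}$. So for small $s\neq0$,
\begin{equation}\label{family}
\mu_{a+s\epsilon}(uw^t)=\sum_{\lambda\in[a]}d(\lambda+s\epsilon)\str_{V_{\lambda+s\epsilon}}(u\,\xi^{ts\mathsf n}).
\end{equation}
The left side is entire in $s$ by \eqref{mu}, so $\mu_a(uw^t)$ is the constant term of the Laurent expansion of the right side. There the poles have order at most $D$, and $t$ only occurs through $ts$. We get a polynomial of degree at most $D$, in which the coefficient of $t^D$ is
\begin{equation}\label{phi}
\phi_a(u)=\frac{(2\pi i/\ell)^D}{D!}\sum_{\lambda\in[a]}d_D(\lambda)\str_{V_\lambda}(u\,\mathsf n^D).
\end{equation}
Since $w^k$ is central in $\U_a$, the form $\phi_a$ is an even supertrace.

Let $Y_j$ be the composition factors of the $V_\lambda$ with $\lambda\in[a]$ maximal, and let $I\subset\U_a$ be their common annihilator. The operator $\mathsf n$ preserves composition series, so $\phi_a(I)=0$. Each $Y_j$ is simple over $\U_a$: the common kernel of the $e_i$ is graded by weights, so it is the highest weight line, and every non-zero submodule meets it. Hence $\U_a/I$ is a product of algebras $\End_\C(Y_j)$. An even supertrace on such a product is a linear combination of the $\str_{Y_j}$.
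\end{proof}

\begin{Pro}\label{exponent}
The weight $0$ is maximal and $\qdim\Omega_0\neq0$. Consequently
\begin{equation}\label{D}
D=\#\{\beta\in\Phi_+:\ y_\beta\neq1,\ y_\beta^{N_\beta}=1\}\geq r,
\end{equation}
where $y_\beta=\prod_iq_{ii}^{n_i}$ for $\beta=\sum_in_i\alpha_i$.
\end{Pro}
\begin{proof}
Let $a$ contain a maximal weight. For $x\in\Lambda^\vee$ consider the meromorphic function $F_x(b)=\sum_{\lambda\in[b]}d(\lambda)\xi^{(x,\lambda)}$ on $G$. By \eqref{char} and \eqref{family},
\[
\mu_{a+s\epsilon}(K_xw^t)=F_x(a+s\epsilon)\,\xi^{-ts(\epsilon,\kappa)}\,\chi(x-2ts\epsilon).
\]
If $F_x(a+s\epsilon)$ has a pole of order less than $D$ at $s=0$, then $\phi_a(K_x)=0$. Suppose the pole has order $D$. The left side is entire, so $\chi(x+s\epsilon)$ vanishes to order at least $D$. The order is exactly $D$ because $x$ is rational, and therefore $\phi_a(K_x)\neq0$.

By Fourier inversion on $[a]$, applied to $d_D\neq0$, the second case occurs for some $x$. In particular $F_x$ is not identically zero. On a non-empty open subset of $G$, \eqref{dual} gives
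\[
F_x(b)=\sum_\gamma c_\gamma\,\xi^{(\gamma,\kappa)}\sum_{\lambda\in[b]}\xi^{(x-\kappa-2\gamma,\lambda)}.
\]
So $x\equiv\kappa+2\gamma\pmod{\ell\Lambda^\vee}$ for some $\gamma$ with $c_\gamma\neq0$. Then $K_x$ and $K_{\kappa+2\gamma}$ are proportional in $\U_a$, and $\phi_a(K_{\kappa+2\gamma})\neq0$. By \eqref{scalars} this number is the eigenvalue of $z_{\Omega_a}$ on $V_{\kappa+\gamma}$. By Lemma \ref{verma}(3) it equals $\qdim\Omega_a=\phi_a(K_{-\kappa})$.

Hence the second case also occurs for $x=-\kappa=\widehat0$, and $\at(0)=D$. We may now take $a=0$, which gives $\qdim\Omega_0\neq0$. Finally \eqref{P} gives $(-1)^{p(\beta)}\xi^{(\beta,\kappa)}=y_\beta^{-1}$, so the set in \eqref{D} has $\at(0)$ elements. It contains the simple roots.
\end{proof}

\subsection{Value of the invariant of link diagrams}
For a torsion element $a\in G^n$ with $Aa=0$, let
\[
\br L_\Omega=(\phi_{a_1}\otimes\dots\otimes\phi_{a_n})\big(g^{\otimes n}\F_a(\J_T)\big).
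\]
This is the ordinary Reshetikhin--Turaev invariant of $L$, with the $i$-th component colored by $\Omega_{a_i}$.

\begin{The}\label{link}
For every torsion element $a\in G^n$ with $Aa=0$,
\[
\br L_\mu=(\det A)^D\,\br L_\Omega .
\]
\end{The}
\begin{proof}
Let $k$ be admissible for $a_1,\dots,a_n$.

\emph{Step 1: we may assume that $A_{ij}\neq0$ for all $i\neq j$.}
Insert $kc$ full twists on the $n$ strands of $T$, where $c\in\mathbb N$. This adds $kc$ to every entry of $A$. It multiplies $\F_a(\J_T)$ by the $c$-th power of a unipotent element, the iterated coproduct of $w^k$. So both sides of the formula are polynomials in $c$, and it suffices to prove it for large $c$.

\emph{Step 2: a polynomial in the framings.}
For $t\in(k\Z)^n$ put
\[
A_t=A+\diag(t),\qquad W_t=gw^{t_1}\otimes\dots\otimes gw^{t_n},\qquad P(t)=\mu_a\big(W_t\,\F_a(\J_T)\big).
\]
By Proposition \ref{color}, $P$ is a polynomial of degree at most $D$ in each $t_i$, and the coefficient of $(t_1\cdots t_n)^D$ is $\br L_\Omega$. Also $P(0)=\br L_\mu$. The polynomial $\delta(t)=\det A_t$ has degree one in each $t_i$, and the coefficient of $t_1\cdots t_n$ is $1$. It is therefore enough to show that $\delta^D$ divides $P$.

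\emph{Step 3: deformation of $a$.}
For $s\in\C^n$ write $s\epsilon=(s_1\epsilon,\dots,s_n\epsilon)$. The function $\xi^{Q_A(\,\cdot\,-s\epsilon)}$ is periodic on $a+s\epsilon$, so we can define
\[
P(t,s)=\mu_{a+s\epsilon}\Big(W_t\,\F_{a+s\epsilon}\big(\xi^{Q_A(\,\cdot\,-s\epsilon)}u_T\big)\Big).
\]
By \eqref{mu} this is entire in $s$, and $P(t,0)=P(t)$. For $\lambda\in[a_1]\times\dots\times[a_n]$, the operator $Q_A(\,\cdot\,-s\epsilon)-Q_A$ acts on $V_{\lambda,s}=\bigotimes_iV_{\lambda_i+s_i\epsilon}$ as
\[
\sum_i(As)_i\,\mathsf n_i+b_\lambda(s),\qquad b_\lambda(s)=-\sum_i(As)_i\,(\epsilon,\hl_i+s_i\epsilon).
\]
Here $\mathsf n_i$ acts on the $i$-th factor. For $y\in\C^n$ define
\begin{multline*}
\Psi(s,y)=\sum_\lambda\xi^{b_\lambda(s)}\Big(\prod_is_i^D\,d(\lambda_i+s_i\epsilon)\Big)\\
\times\str_{V_{\lambda,s}}\big((g\xi^{y_1\mathsf n}\otimes\dots\otimes g\xi^{y_n\mathsf n})\,\J_T\big).
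\end{multline*}
This function is holomorphic near $(0,0)$ and does not depend on $t$. Recall that $w^{t_i}$ acts on the $i$-th factor by $\xi^{t_is_i\mathsf n}$. Formula \eqref{plancherel} then gives, for small $s$,
\begin{equation}\label{key}
(s_1\cdots s_n)^D\,P(t,s)=\Psi(s,A_ts).
\end{equation}

Now take $y=(y_1,0,\dots,0)$. The supertrace over the last $n-1$ factors is then a right partial trace of a morphism. It gives an endomorphism of the Verma module $V_{\lambda_1+s_1\epsilon}$, that is, a scalar, which is entire in $s$. There remains $\str(g\xi^{y_1\mathsf n})$, and this is divisible by $y_1^D$ by \eqref{char} and Proposition \ref{exponent}. Hence
\begin{equation}\label{vanish}
\Psi\big(s,(y_1,0,\dots,0)\big)=y_1^D\,\Psi_1(s,y_1)
\end{equation}
with $\Psi_1$ holomorphic near $(0,0)$.

\emph{Step 4: divisibility.}
Let $v(t)$ be the first column of the adjugate of $A_t$, so that $A_tv(t)=(\delta(t),0,\dots,0)$. Put $s=zv(t)$ in \eqref{key}, use \eqref{vanish}, and compare the coefficients of $z^{nD}$. We find
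\[
\big(v_1(t)\cdots v_n(t)\big)^DP(t)=\delta(t)^D\,R\big(v(t),\delta(t)\big),
\]
where $R$ is the homogeneous part of degree $(n-1)D$ of $\Psi_1$. This holds on $(k\Z)^n$, so it is an identity of polynomials.

The polynomial $\delta$ is irreducible. Indeed, in a proper factorization the two factors would involve disjoint sets of variables. Let $t_i$ occur in one and $t_j$ in the other. The coefficient of $\prod_{l\neq i,j}t_l$ in $\delta$ is $(t_i+A_{ii})(t_j+A_{jj})-A_{ij}^2$, and it would be a polynomial in $t_i$ times a polynomial in $t_j$. This contradicts $A_{ij}\neq0$.

Each $v_i$ has total degree less than $n$. It is non-zero, since $v_1$ contains the term $t_2\cdots t_n$ and $v_i$ contains the term $-A_{1i}\prod_{l\neq1,i}t_l$ for $i>1$. So $\delta$ is prime to $v_1\cdots v_n$, and $\delta^D$ divides $P$.
\end{proof}

\begin{HQ}\label{slide2}
The number $\br L_\Omega$ is invariant under the moves of Proposition \ref{slide}.
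\end{HQ}
\begin{proof}
The moves preserve $\det A$, so the case $\det A\neq0$ follows from Theorem \ref{link}. For admissible $k$, the element $\theta^k$ is unipotent on any module $X$ with weights in $\Lambda'$. Hence $\str_X(gf\theta^k)=\str_X(gf)$ for every endomorphism $f$ of $X$. Inserting $k$ full twists on one or several parallel strands therefore does not change $\br L_\Omega$. Add a large admissible $k$ to all framings, which makes the determinant non-zero, and perform the same move. Before and after the move, the new link differs from the old one only by such twists.
\end{proof}

\section{Invariant of $3$-manifolds of Hennings type}
We first deduce the factorization for $3$-manifolds. We then identify the second factor, in general and in examples.

\subsection{The factorization}
Let $O_\pm$ be the unknot with framing $\pm1$, and put
\[
\Theta=\sum_{\lambda\in\Lambda/\ell\Lambda}\xi^{(\lambda,\lambda-\kappa)}.
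\]

\begin{Lem}\label{gauss}
One has $\br{O_+}_\mu=(-1)^{p(\kappa)}\xi^{-(\kappa,\kappa)}\Theta$ and $\br{O_-}_\mu=\overline\Theta$. If $\ell$ is odd, then $\Theta\neq0$.
\end{Lem}
The proof is given in Appendix \ref{app}. From now on we assume that $\Theta\neq0$, which by the lemma is necessary in order to normalize under blow-ups. Theorem \ref{link} gives $\br{O_\pm}_\Omega=(\pm1)^D\br{O_\pm}_\mu\neq0$. Let $(L,a)$ be a surgery presentation of $(M,\omega)$, and let $b_\pm$ be the numbers of positive and negative eigenvalues of $A$.

\begin{The}\label{main}
The numbers
\[
\J(M,\omega)=\frac{\br L_\mu}{\br{O_+}_\mu^{b_+}\br{O_-}_\mu^{b_-}},\qquad
\tau(M,\omega)=\frac{\br L_\Omega}{\br{O_+}_\Omega^{b_+}\br{O_-}_\Omega^{b_-}}
\]
are topological invariants of the pair $(M,\omega)$, the second being defined when $\omega$ is torsion. If $H_1(M;\Z)$ is infinite, then $\J(M,\omega)=0$ for all $\omega$. If it is finite, then for all $\omega$
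\[
\J(M,\omega)=|H_1(M;\Z)|^D\,\tau(M,\omega),
\]
where $D$ is given by \eqref{D}.
\end{The}
\begin{proof}
Both brackets are multiplicative under split unions, so both quotients are unchanged by blow-ups. They are unchanged by handle slides and reversals, by Proposition \ref{slide} and Corollary \ref{slide2}. Invariance follows from Kirby's theorem, in the form recalled in \cite[Section 4.3]{Ha}.

We have $\det A=(-1)^{b_-}h(M)$. So Theorem \ref{link} gives $\J=h(M)^D\tau$ whenever $\omega$ is torsion, and this is always the case if $h(M)\neq0$.

Let $h(M)=0$. The lifts of the solutions of $Aa=0$ form the set of $x\in(\Hs)^n$ with $Ax\in\Lambda^n$. This is a union of affine subspaces defined over $\Q$. On each of them $\br L_\mu$ is holomorphic by \eqref{mu}, and it vanishes at the rational points because $D\geq1$. So it vanishes identically.
\end{proof}

\subsection{The fusion category}
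Let $\mathscr C$ be the ribbon category of modules of degree $0$, and let $\Pi$ be the odd trivial module. Put $\Omega=\frac12(\Omega_0-\Pi\otimes\Omega_0)$. Since $\str_\Omega=\str_{\Omega_0}$, we may color with $\Omega$ instead of $\Omega_0$. An object is \emph{transparent} if its double braiding with every object is trivial.

\begin{The}\label{fusion}
There are a ribbon fusion category $\mathscr M$ and a ribbon functor $\mathscr C\to\mathscr M$ which sends $\Omega$ to a non-zero multiple of $\sum_X\qdim(X)\,X$, where $X$ runs over the simple objects of $\mathscr M$. The only transparent simple objects of $\mathscr M$ are $\one$ and $\Pi$. In particular $\tau(M,0)$ is the Reshetikhin--Turaev invariant associated with $\mathscr M$.
\end{The}
\begin{proof}
The quotient $\overline{\mathscr C}$ of $\mathscr C$ by negligible morphisms is a semisimple ribbon category \cite{BW}. Two morphisms agree in $\overline{\mathscr C}$ when all their closures agree. By Corollary \ref{slide2}, in $\overline{\mathscr C}$ any strand of a tangle may therefore be slid over a closed component colored by $\Omega$.

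Let $X\in\overline{\mathscr C}$ be simple. Sliding a strand over a $0$-framed $\Omega$-meridian of $X$ changes its crossing with $X$. So this meridian acts by $0$ unless $X$ is transparent, in which case it acts by $\qdim\Omega\neq0$. Sliding a transparent $X$ over $O_+$ gives $\theta_X\br{O_+}_\Omega=\br{O_+}_\Omega$, so $\theta_X=1$.

The transparent objects form a symmetric tensor category $\mathscr E$. The lengths of tensor powers in $\mathscr E$ grow at most exponentially, being bounded by dimensions of vector spaces. By Deligne's theorem (\cite{De}, see also \cite{CEO}) such a category has a symmetric tensor functor $F$ to super vector spaces. We now apply the modularization procedure of Brugui\`eres and M\"uger \cite{Br,Mu}. Let $\mathbb A$ be the commutative ind-algebra of $\mathscr E$ representing $E\mapsto\Hom(F(E),\C)$. Let $\mathscr M$ be the idempotent completion of the category of free modules $X\otimes\mathbb A$, for $X\in\overline{\mathscr C}$. It is a ribbon category, $X\mapsto X\otimes\mathbb A$ is a ribbon functor, and
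\[
\Hom_{\mathscr M}(X,Y)=\Hom(X,Y\otimes\mathbb A).
\]
This space is finite dimensional. It equals $\Hom(F(X),F(Y))$ if $X,Y\in\mathscr E$. It is zero if one of $X,Y$ lies in $\mathscr E$ and the other is a simple object outside $\mathscr E$.

So every object $Z$ of $\mathscr M$ splits as $Z'\oplus Z''$, where $Z'$ is a sum of copies of $\one$ and $\Pi$, and $Z''$ has no non-zero morphism to or from $\one$ or $\Pi$. Moreover
\begin{equation}\label{kill}
\text{the $\Omega$-meridian of $Z$ is $\qdim\Omega$ times the projection onto $Z'$.}
\end{equation}
Taking $Z=X\otimes Y^*$, we see that the trace pairing between $\Hom_{\mathscr M}(Y,X)$ and $\Hom_{\mathscr M}(X,Y)$ is non-degenerate. For dual bases $(u_i)$ and $(u^i)$, put $\pi_Y=\sum_iu_iu^i\in\End_{\mathscr M}(X)$. The partial trace over $Y^*$ of the projection onto $(X\otimes Y^*)'$ is $\pi_Y-\pi_{\Pi\otimes Y}$.

It remains to prove semisimplicity and finiteness. Write $\Omega=\sum_jm_jY_j$. Consider a strand colored by $X$, a meridian of this strand, and a meridian of that meridian, both $0$-framed and colored by $\Omega$. By \eqref{kill} and $\Pi\otimes\Omega=-\Omega$, this tangle equals $2\qdim(\Omega)\sum_jm_j\pi_{Y_j}$. On the other hand, sliding $X$ over the second meridian separates it from the resulting Hopf link. The value of this Hopf link is $\br{O_+}_\Omega\br{O_-}_\Omega\neq0$, since it presents $S^3$ with $b_\pm=1$. Hence there is a constant $c\neq0$ with
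\begin{equation}\label{higman}
\sum_jm_j\pi_{Y_j}=c\,\Id_X .
\end{equation}
This holds for $X$ in $\overline{\mathscr C}$, and by naturality for all $X$ in $\mathscr M$.

Suppose that $X$ contains each $Y_j$ as a summand, with idempotent $\iota_j$. Let $(b_i)$ and $(b^i)$ be dual bases of the symmetric algebra $\End_{\mathscr M}(X)$. Then \eqref{higman} reads $\sum_ib_izb^i=1$, with $z=c^{-1}\sum_jm_j\iota_j$. This is Higman's criterion for separability \cite{Hi}, so $\End_{\mathscr M}(X)$ is semisimple. Every object is a summand of such an $X$, so $\mathscr M$ is semisimple.

For simple $X$ we have $\pi_Y=[Y:X]/\qdim X$, where $[Y:X]$ is the multiplicity. Thus \eqref{higman} says that $[\Omega:X]=c\qdim X\neq0$. This identifies the image of $\Omega$ and shows that there are finitely many simple objects. The statement on transparent objects follows from \eqref{kill}.
\end{proof}

Call $\lambda\in\Lambda$ \emph{neutral} if $\str_Y(K_{\hl})=\qdim Y$ for all $Y\in\mathscr C$.

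\begin{Lem}\label{recognize}
Let $\Omega'$ be a virtual module of degree $0$ with $\qdim\Omega'\neq0$. Assume that every maximal $\lambda\in\Lambda$ with $\str_{\Omega'}(K_{\hl})\neq0$ is neutral. Then $\tau(M,0)$ can be computed with $\Omega'$ in place of $\Omega_0$.
\end{Lem}
\begin{proof}
Put $Y=\Omega'\otimes\Omega-\qdim(\Omega)\,\Omega'$. Then $\str_Y(K_{\hl})=0$ for all maximal $\lambda\in\Lambda$. By Proposition \ref{color}, the $Y$-meridian vanishes on the modules occurring in $\Omega$. So for simple $X\in\mathscr M$, the Hopf link colored by $\Omega$ and $Y\otimes X^*$ has value $0$. By \eqref{kill} this means that $[Y:X]=[Y:\Pi\otimes X]$. Tensoring a color with $\Pi$ changes the sign of a link invariant, so every link with a component colored by $Y$ has value $0$.

By Theorem \ref{fusion}, $\Omega'\otimes\Omega=\qdim(\Omega')\,\Omega$ in the Grothendieck ring of $\mathscr M$. Thus the colors $\qdim(\Omega')\,\Omega$ and $\qdim(\Omega)\,\Omega'$ are interchangeable. Rescaling the color does not affect $\tau(M,0)$ when $h(M)\neq0$.
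\end{proof}

Here and in Theorem \ref{fusion}, if $h(M)=0$ then $\tau(M,0)$ depends on the scale of the color through a constant raised to the first Betti number. We always understand the color to be scaled to match $\Omega_0$. This has no effect on the formulas for $\J$.

\begin{Lem}\label{weyl}
Let $\alpha_i$ be even, with $(\alpha_i,\alpha_i)\neq0$ and $\br{\Lambda,\alpha_i^\vee}\subset\Z$. The reflection in $\alpha_i$ preserves the set of characters $K_{\hl}|_\Lambda$, for $\lambda\in\Lambda$. For each $Y\in\mathscr C$ it preserves the function $\str_Y$ on this set.
\end{Lem}
\begin{proof}
Choose $0\leq j<N_{\alpha_i}$ with $j\equiv\br{\lambda,\alpha_i^\vee}+1\pmod{N_{\alpha_i}}$. Then $f_i^jv_\lambda$ is a non-zero singular vector, so $z_Y$ has the same eigenvalue on $V_\lambda$ and on $V_{\lambda-j\alpha_i}$. By \eqref{P}, the character $K_{\hl-2j\alpha_i}|_\Lambda$ is the reflection of $K_{\hl}|_\Lambda$.
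\end{proof}

\subsection{Simple Lie algebras}
Let $\Lambda$ be the root lattice of a simple Lie algebra $\mathfrak g$, with short roots of square length $2$, and let $p=0$. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots. Assume that the alcove
\[
C=\{\lambda\in\Lambda:\ 0<\br{\lambda+\rho,\beta^\vee}<N_\beta\ \text{ for all positive roots }\beta\}
\]
contains $0$. If $\ell$ is odd, and prime to $3$ in type $G_2$, this says that $\ell$ is at least the Coxeter number. The Nichols algebra is then the positive part of the small quantum group, and $\Phi_+$ is the usual set of positive roots. We have $(\kappa,\alpha_i)=(N_{\alpha_i}-1)(\alpha_i,\alpha_i)$, so \eqref{P} holds and $g=K_{2\rho}$ on $\Lambda$. When $\ell$ is odd and prime to the discriminant of $\Lambda$, the algebra $\U_0$ is the usual small quantum group and $\J(M,0)$ is its Hennings invariant.

We recall the following from \cite{AP,Lu,Sa}. The tilting modules of Lusztig's quantum group with weights in $\Lambda$ form a ribbon category, and restriction to $\mathscr C$ is a ribbon functor. Their characters span $\C[\Lambda]^W$. Modulo negligible morphisms they form a ribbon fusion category, whose simple objects are the Weyl modules $T_\lambda$ with $\lambda\in C$. These have non-zero real quantum dimensions. The invariant $\tau^{P\mathfrak g}$ is defined by the color $\Omega_{\mathfrak g}=\sum_{\lambda\in C}\qdim(T_\lambda)\,T_\lambda$, with $\tau^{P\mathfrak g}(S^3)=1$.

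\begin{The}\label{lie}
Assume that $0\in C$, and that $\ell$ is odd or more generally that $\Theta\neq0$. Then for every $M$,
\[
\J_{\mathfrak g}(M,0)=h(M)^{|\Phi_+|}\,\tau^{P\mathfrak g}(M).
\]
\end{The}
\begin{proof}
For $\lambda\in\Lambda$, the factor of $\chi(\hl)$ indexed by $\beta$ vanishes exactly when $N_\beta$ does not divide $\br{\lambda+\rho,\beta^\vee}$. So $D=|\Phi_+|$. The maximal weights in $\Lambda$ are the regular weights for the $\rho$-shifted action of the affine Weyl group $W\ltimes\sum_\beta\Z N_\beta\beta$. The translations in this group do not change $K_{\hl}|_\Lambda$. So for maximal $\lambda$, the character $K_{\hl}|_\Lambda$ is $W$-conjugate to $K_{\widehat\nu}|_\Lambda$ for some $\nu\in C$.

For a tilting module $T$ one has $\Omega_{\mathfrak g}\otimes T=\qdim(T)\,\Omega_{\mathfrak g}$ in the fusion ring. Encircling $T_\nu$ with both sides gives
\[
\str_{\Omega_{\mathfrak g}}(K_{\hl})\,\big(\str_T(K_{\hl})-\str_T(g)\big)=0 .
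\]
Since $\C[\Lambda]^W$ separates $W$-orbits, we conclude that for maximal $\lambda\in\Lambda$
\begin{equation}\label{delta}
\str_{\Omega_{\mathfrak g}}(K_{\hl})\neq0\ \Longrightarrow\ K_{\hl}|_\Lambda\text{ is $W$-conjugate to }g|_\Lambda .
\end{equation}
Such a weight is neutral by Lemma \ref{weyl}. As $\qdim\Omega_{\mathfrak g}>0$, Lemma \ref{recognize} and Theorem \ref{main} give the formula.
\end{proof}

\subsection{The superalgebras $\fsl(m|n)$}
Let $m>n\geq1$ and $N=m-n$, and let $\ell\geq\max(3,N)$ be odd. Take orthogonal vectors $\varepsilon_1,\dots,\varepsilon_{m+n}$, the first $m$ of square $1$ and the others of square $-1$. Let $\Lambda$ be spanned by the $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, with only $\alpha_m$ odd. The Nichols algebra is of super type $A$ \cite{AA}. Its positive roots are the $\varepsilon_i-\varepsilon_j$ with $i<j$, with $N_\beta=\ell$ for even $\beta$ and $N_\beta=2$ for odd $\beta$. We set $\Omega_{\fsl(1)}=\one$ and $\tau^{P\fsl(1)}=1$.

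\begin{The}\label{super}
For every $M$,
\[
\J_{\fsl(m|n)}(M,0)=h(M)^{\binom m2+\binom{n+1}2}\,\tau^{P\fsl(N)}(M).
\]
\end{The}
\begin{proof}
Let $\mathbb V$ be the vector representation. For $\lambda\in\Lambda$, the element $K_{\hl}$ acts on $\mathbb V$ by a diagonal matrix $(x_1,\dots,x_m\,|\,y_1,\dots,y_n)$. Since $\ell$ is odd, the matrices obtained are exactly those whose entries are $\ell$-th roots of unity with $\prod x_i=\prod y_j$. Let $m_c$ and $n_c$ be the multiplicities of $c$ among the $x_i$ and among the $y_j$. An even factor of $\chi(\hl)$ vanishes when the two corresponding entries differ, and an odd factor vanishes when they agree. Therefore
\[
\at(\lambda)=\binom m2+\binom n2+\frac{m+n}2-\frac12\sum_c(m_c-n_c)^2 .
\]
The last sum is at least $N$, with equality exactly when all $m_c-n_c$ lie in $\{0,1\}$. In that case, cancelling the $y_j$ against equal $x_i$ leaves $N$ distinct $\ell$-th roots of unity with product $1$. We call this set the \emph{reduction} of $\lambda$. For $\lambda=0$ we have $x_i=\xi^{N+1-2i}$ and $y_j=x_{m+1-j}$, so equality holds. Thus $D=\binom m2+\binom{n+1}2$, and the maximal weights in $\Lambda$ are those which have a reduction.

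For $Y\in\mathscr C$ and maximal $\lambda$, the number $\str_Y(K_{\hl})$ depends only on the reduction. Indeed it is symmetric in the $x_i$ and in the $y_j$ by Lemma \ref{weyl}. If $x_m=y_1$, then $f_mv_\lambda$ is singular, so the number is unchanged by $\lambda\mapsto\lambda-\alpha_m$. This move multiplies both $x_m$ and $y_1$ by $\xi^{-2}$, which generates the $\ell$-th roots of unity.

Next we transfer $\Omega_{\fsl(N)}$. Its character is a polynomial in the characters of the $\bigwedge^j\C^N$ with $0<j<N$. Each monomial has total degree $cN$ for some $c$, and it has at least $c$ factors. Rewrite $c$ of these factors as $(\bigwedge^{N-j}\C^N)^*$. Now replace $\C^N$ by $\mathbb V$ everywhere. The exterior powers are images of Hecke idempotents, which exist since $j<\ell$. We obtain a virtual module $\Omega'$ of degree $0$.

For both $\mathbb V$ and $\C^N$, the braiding multiplied by $\xi^{1/N}$ satisfies the Hecke relation $b-b^{-1}=\xi-\xi^{-1}$. Both have twist $\xi^{N-1/N}$ and quantum dimension $(\xi^N-\xi^{-N})/(\xi-\xi^{-1})$. So they define the same specialization of the HOMFLYPT polynomial. By cabling, $\Omega'$ and $\Omega_{\fsl(N)}$ give the same link invariants. In particular $\qdim\Omega'\neq0$.

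The supercharacters of the $\bigwedge^j\mathbb V$ have the generating series
\[
\prod_i(1+zx_i)\Big/\prod_j(1+zy_j).
\]
So for maximal $\lambda$, the number $\str_{\Omega'}(K_{\hl})$ is the character of $\Omega_{\fsl(N)}$ at the reduction of $\lambda$. That reduction comes from a maximal weight of $\fsl(N)$. If the number is non-zero, \eqref{delta} shows that the reduction of $\lambda$ is $\zeta$ times the reduction of $0$, for a scalar $\zeta$ with $\zeta^\ell=\zeta^N=1$. The matrix $\zeta g|_{\mathbb V}$ belongs to our set of matrices, has the same reduction as $\lambda$, and defines the same character of $\Lambda$ as $g$. Hence $\lambda$ is neutral, and Lemma \ref{recognize} applies.
\end{proof}

For $(m,n)=(2,1)$, after rescaling the $f_i$, the superalgebra $\UH$ is the one of \cite{Ha}. Here $\Lambda=\Lambda^\vee$, $G\simeq(\C/\Z)^2$ and $\kappa=\ell\alpha_1+2\alpha_2$, so $g$ is the pivot $k_1^{-\ell}k_2^{-2}$ used there. Lemma \ref{gauss} gives $\br{O_\pm}_\mu=\ell$. By uniqueness of $G$-integrals \cite{Vi}, the $G$-trace of \cite{Ha} is the bosonization of $\mu/\ell$. So $\J$ is the invariant defined in that paper.

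\begin{The}\label{sl21}
For $\fsl(2|1)$ and every odd $\ell\geq3$,
\[
\J(M,\omega)=\begin{cases}|H_1(M;\Z)|^2&\text{if $H_1(M;\Z)$ is finite and $2\omega=0$,}\\0&\text{otherwise.}\end{cases}
\]
\end{The}
\begin{proof}
By Theorem \ref{main} we may assume that $h(M)\neq0$. Theorem \ref{super} gives $D=2$ and $\tau(M,0)=1$. With $y_i=\xi^{-(\alpha_i,x)}$ we have
\[
\chi(x)=(1+y_1+\dots+y_1^{\ell-1})(1-y_2)(1-y_1y_2).
\]
If two factors vanish, then $y_1^\ell=y_2^\ell=1$, so $x\in\Lambda$. Thus the maximal weights lie in $\frac12\Lambda$, and $\Omega_a=0$ unless $2a=0$. This proves that $\J(M,\omega)=0$ when $2\omega\neq0$.

Let $2\omega=0$. As $\ell$ is odd, each $a_i$ has a representative $\zeta_i=\frac\ell2(u_i\alpha_1+v_i\alpha_2)$ with $u_i,v_i\in\Z$. The condition $Aa=0$ says that the vectors $Au$ and $Av$ are even. For $\zeta\in\frac\ell2\Lambda$ there is an even one-dimensional module $\C_\zeta$ of weight $\zeta$. Its quantum dimension is $\xi^{-(\zeta,\kappa)}=\pm1$, and its double braiding with modules of degree $0$ is trivial. We have $V_{\lambda+\zeta}\simeq V_\lambda\otimes\C_\zeta$ and $d(\lambda+\zeta)=\qdim(\C_\zeta)\,d(\lambda)$. By \eqref{phi} we may therefore take $\Omega_{a_i}=\qdim(\C_{\zeta_i})\,\Omega_0\otimes\C_{\zeta_i}$. Hence
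\begin{align*}
\tau(M,\omega)&=\xi^{\sum_{i,j}A_{ij}(\zeta_i,\zeta_j)-\sum_iA_{ii}(\zeta_i,\kappa)}\,\tau(M,0)\\
&=(-1)^{u^{\mathsf T}Au+u^{\mathsf T}Av+v^{\mathsf T}Av}=1.\qedhere
\end{align*}
\end{proof}

\appendix
\section{Proof of Lemma \ref{gauss}}\label{app}
For $\eta\in\Hs$ with class $b\in G$, put
\[
E_\pm(\eta)=\mu_b\Big(g\,\F_b\big(\xi^{\pm Q(\,\cdot\,-\eta)}w^{\pm1}\big)\Big).
\]
This is an entire function with $E_\pm(0)=\br{O_\pm}_\mu$. For $\lambda\in\Lambda$, \eqref{w} shows that $\xi^{Q(\,\cdot\,-\eta)}w$ acts in depth $\beta$ of $V_{\lambda+\eta}$ by $\theta_\lambda\,\xi^{(\eta,2\beta-\kappa)}$. By \eqref{plancherel} and \eqref{dual}, for $\eta$ in a non-empty open set,
\[
E_\pm(\eta)=\xi^{-(2\pm1)(\eta,\kappa)}\,\chi(-\kappa\mp2\eta)\sum_\gamma c_\gamma\,\xi^{-(\gamma,2\eta-\kappa)}\,\Sigma_\pm(\gamma),
\]
where
\[
\Sigma_\pm(\gamma)=\sum_{\lambda\in\Lambda/\ell\Lambda}\theta_\lambda^{\pm1}\,\xi^{-2(\lambda,\kappa+\gamma)}.
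\]
If $c_\gamma\neq0$, Lemma \ref{verma}(3) applied to $\theta$ gives $\xi^{(\gamma,\gamma+\kappa)}=1$. The substitutions $\lambda=-\nu-\gamma$ and $\lambda=\nu+\kappa+\gamma$ then give
\[
\Sigma_-(\gamma)=\overline\Theta,\qquad\Sigma_+(\gamma)=\xi^{-2(\kappa,\kappa+\gamma)}\,\Theta .
\]
Summing over $\gamma$ and using \eqref{dual} again, we obtain $E_-(\eta)=\xi^{-(\eta,\kappa)}\overline\Theta$ and
\[
E_+(\eta)=\xi^{-3(\eta,\kappa)-2(\kappa,\kappa)}\,\frac{\chi(-\kappa-2\eta)}{\chi(\kappa+2\eta)}\,\Theta
=(-1)^{p(\kappa)}\xi^{-(\eta,\kappa)-(\kappa,\kappa)}\,\Theta .
\]
These identities extend to $\eta=0$ by analytic continuation.

Finally, $\theta_{\lambda+\nu}=\theta_\lambda\theta_\nu\,\xi^{2(\lambda,\nu)}$ gives $|\Theta|^2=|\Lambda/\ell\Lambda|\sum_\nu\theta_\nu$. The sum is over the $\nu\in\Lambda/\ell\Lambda$ with $2(\nu,\Lambda)\subset\ell\Z$. For odd $\ell$, each such $\nu$ has $\theta_\nu=\xi^{(\nu,\nu-\kappa)}=1$, so $\Theta\neq0$. \qed

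\begin{thebibliography}{99}
\bibitem{AP} H. H. Andersen and J. Paradowski, Fusion categories arising from semisimple Lie algebras, \emph{Comm. Math. Phys.} 169 (1995).
\bibitem{AA} N. Andruskiewitsch and I. Angiono, On finite dimensional Nichols algebras of diagonal type, \emph{Bull. Math. Sci.} 7 (2017).
\bibitem{AS} N. Andruskiewitsch and C. Schweigert, On unrolled Hopf algebras, \emph{J. Knot Theory Ramifications} 27 (2018).
\bibitem{AY} I. Angiono and H. Yamane, The $R$-matrix of quantum doubles of Nichols algebras of diagonal type, \emph{J. Math. Phys.} 56 (2015).
\bibitem{BW} J. W. Barrett and B. W. Westbury, Spherical categories, \emph{Adv. Math.} 143 (1999).
\bibitem{Br} A. Brugui\`eres, Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3, \emph{Math. Ann.} 316 (2000).
\bibitem{CKS} Q. Chen, S. Kuppum and P. Srinivasan, On the relation between the WRT invariant and the Hennings invariant, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009); arXiv:0709.2318.
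\bibitem{CYZ} Q. Chen, C.-C. Yu and Y. Zhang, Quantum invariants of 3-manifolds associated to restricted quantum groups, arXiv:1002.3835.
\bibitem{CDGS} W. Cheong, A. Doser, M. Gray and S. F. Sawin, Relationship of the Hennings and Chern--Simons invariants for higher rank quantum groups, arXiv:1701.01423.
\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, On Frobenius exact symmetric tensor categories, \emph{Ann. of Math.} 197 (2023).
\bibitem{De} P. Deligne, Cat\'egories tensorielles, \emph{Mosc. Math. J.} 2 (2002).
\bibitem{GHP} N. Geer, N. P. Ha and B. Patureau-Mirand, Modified graded Hennings invariants from unrolled quantum groups and modified integral, \emph{J. Pure Appl. Algebra} 226 (2022); arXiv:2006.12050.
\bibitem{GPT} N. Geer, B. Patureau-Mirand and V. Turaev, Modified quantum dimensions and re-normalized link invariants, \emph{Compos. Math.} 145 (2009).
\bibitem{Ha} N. P. Ha, A Hennings type invariant of 3-manifolds from a topological Hopf superalgebra, arXiv:1806.08277.
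\bibitem{Ha2} N. P. Ha, Modified trace from pivotal Hopf $G$-coalgebras, \emph{J. Pure Appl. Algebra} 224 (2020).
\bibitem{Hec} I. Heckenberger, Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type, \emph{J. Algebra} 323 (2010).
\bibitem{Hen} M. Hennings, Invariants of links and 3-manifolds obtained from Hopf algebras, \emph{J. London Math. Soc.} 54 (1996).
\bibitem{Hi} D. G. Higman, On orders in separable algebras, \emph{Canad. J. Math.} 7 (1955).
\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Mu} M. M\"uger, Galois theory for braided tensor categories and the modular closure, \emph{Adv. Math.} 150 (2000).
\bibitem{Oh} T. Ohtsuki, Invariants of 3-manifolds derived from universal invariants of framed links, \emph{Math. Proc. Cambridge Philos. Soc.} 117 (1995).
\bibitem{Ra} D. E. Radford, The trace function and Hopf algebras, \emph{J. Algebra} 163 (1994).
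\bibitem{Sa} S. F. Sawin, Quantum groups at roots of unity and modularity, \emph{J. Knot Theory Ramifications} 15 (2006).
\bibitem{Vi} A. Virelizier, Hopf group-coalgebras, \emph{J. Pure Appl. Algebra} 171 (2002).
\end{thebibliography}

\end{document}
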